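\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\Imax}{I_{\max}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Intensity ceiling and tail statistics of spatial rogue waves in photorefractive media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rogue waves of the two-dimensional saturable Schr\"odinger model have an intensity ceiling that is independent of the propagation distance. At long distances the peak intensity is at most a universal constant times $gP\ln(2+gP)$, where $g$ is the nonlinear coefficient and $P$ the power, whatever the shape of the input. For a beam seeded with Gaussian noise, the probability of exceeding a large intensity $I$ decays exponentially, with exactly the rate of linear speckle, for every $g$ and over distances almost as long as $\sqrt I$. Asymptotic power-law tails are excluded even for an infinite crystal. We assume no symmetry, weak nonlinearity or small power.
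\end{abstract}

\maketitle

Rogue waves (RWs) are rare peaks that rise far above the surrounding field. First discussed for the ocean~\cite{ocean}, they have been detected in optical fibers~\cite{solli} and in many other media~\cite{review}, including photorefractive crystals~\cite{marsal,pier}. Hermann-Avigliano \textit{et al.}~\cite{sbn} showed that a narrow Gaussian beam in a biased SBN crystal breaks into spots, about $1\%$ of which qualify as RWs, and reproduced this with a saturable Schr\"odinger model. Their simulations displayed power-law-like intensity distributions, and they argued that saturation should limit the peak amplitude. Such a limit does not follow from the conservation laws, because in two dimensions a field of given power and Hamiltonian can be arbitrarily intense. For Kerr beams with bounded gradient norm, the polynomial bounds on higher Sobolev norms~\cite{staff,cdks} and the Brezis--Gallouet inequality~\cite{bg} still allow the peak intensity to grow as the logarithm of the distance. Uniform bounds are available for beams that disperse completely, but this excludes solitons~\cite{ptv}. Tao's compact attractor for general large solutions requires five or more dimensions~\cite{tao}. In the plane, Soffer recently separated the free wave from the remainder for a related saturated model~\cite{soffer}, in a mean-square sense that does not limit peak heights. On the statistical side, the large-deviation description of RWs~\cite{dgv} has been made rigorous for weakly nonlinear waves over limited times, first for the cubic equation on a circle~\cite{ggks} and then for rougher data~\cite{rough}, quasi-periodic data~\cite{xuli} and water waves~\cite{berti}.

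Here we prove a ceiling and determine the far tail for the model of Ref.~\cite{sbn}, at any nonlinear strength. We first show that the light generated by the nonlinearity at a given point depends only weakly on the remote part of the crystal. This bounds the intensity uniformly in the distance. A lens transformation then removes all information about the input except its power. Finally, we use both bounds to compute the exponential rate of extreme events. To our knowledge, neither a distance-independent ceiling nor a tail law had been proved for large beams in this model. All our results are analytical.

The envelope $\psi(z,\br)$, with $\br\in\mathbb R^2$ and $r=|\br|$, obeys
\begin{equation}
i\partial_z\psi+\Delta\psi-g\frac{\psi}{1+|\psi|^2}=0 ,
\label{model}
\end{equation}
where $g>0$ is proportional to the applied voltage. We write $\|\cdot\|_p$ for the $L^p$ norm in $\br$, $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$, and $\Imax(z)=\|\psi(z)\|_\infty^2$. The input $\psi_0$ is any element of the space $X$ with norm
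\[
\|f\|_X^2=\|f\|_2^2+\|\Delta f\|_2^2+\|r^2f\|_2^2 .
\]
The letters $C,c$ denote positive constants that may change from line to line and are absolute unless stated otherwise. Free diffraction, $S(z)=e^{iz\Delta}$, is convolution with $K(z,\br)=e^{ir^2/4z}/(4\pi iz)$. The $X$ norm controls the $L^1$ norms of $f$ and of its Fourier transform, so
\begin{equation}
\|S(z)f\|_\infty\le C\|f\|_X/(1+z).
\label{free}
\end{equation}

We use the following standard facts~\cite{caz}. Equation~(\ref{model}) has a unique global solution, continuous in $z$ with values in $H^2$, and $r\psi$ is continuous in $L^2$. With $\rho=|\psi|^2$ and $W(z)=\int\ln(1+\rho)\,d\br$, the power $P=\|\psi\|_2^2$ and the Hamiltonian $H=\|\nabla\psi\|_2^2+gW$ are conserved. The operator $J=\br+2iz\nabla$ satisfies the pseudoconformal law~\cite{gv,caz}
\begin{multline}
\|J\psi(z)\|_2^2+4gz^2W(z)=\|r\psi_0\|_2^2\\
+8g\int_0^z\! s\!\int\Big[2\ln(1+\rho)-\frac{\rho}{1+\rho}\Big]d\br\,ds .
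\label{pc}
\end{multline}
The bracket vanishes at $\rho=0$ and has derivative $(1+2\rho)/(1+\rho)^2\le1$, so it is at most $\rho$. Since also $0\le W\le P$,
\begin{equation}
\begin{split}
\|\nabla\psi(z)\|_2^2&\le\|\nabla\psi_0\|_2^2+gP,\\
\|J\psi(z)\|_2^2&\le\|r\psi_0\|_2^2+4gPz^2 .
\end{split}
\label{apriori}
\end{equation}

Our first result concerns the field generated by the nonlinearity, $w(z)=e^{igz}\psi(z)-S(z)\psi_0$. \textit{For every $g>0$, $\psi_0\in X$ and $z>0$,}
\begin{equation}
\begin{gathered}
\|w(z)\|_\infty^2\le C\,E\ln(2+E),\\
E=2gP+\min\Big\{\|\nabla\psi_0\|_2^2,\ \frac{\|r\psi_0\|_2^2}{4z^2}\Big\}.
\end{gathered}
\label{ceiling}
\end{equation}
\textit{Hence, by Eq.~(\ref{free}), $\sup_z\Imax(z)$ is finite and}
\begin{equation}
\limsup_{z\to\infty}\Imax(z)\le C\,gP\ln(2+gP).
\label{universal}
\end{equation}
The rescaling $(z,\br)\to(gz,\sqrt g\,\br)$ turns $g$ into $1$ and $P$ into $gP$, and leaves $E$ and all intensities unchanged. We therefore set $g=1$ in the derivations. Then $u=e^{iz}\psi$ solves $i\partial_zu+\Delta u+|u|^2u/(1+|u|^2)=0$.

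It is convenient to look backwards from the observation plane and to allow a variable saturation level. Let $\theta(t)\in(0,1]$ be continuous, and let $v\in C([0,T_0];H^1)$ satisfy $\|v(t)\|_{H^1}^2\le\cE$ and
\begin{equation}
-i\partial_tv+\Delta v+F=0,\qquad F=\frac{\theta^2|v|^2}{\theta^2+|v|^2}\,v .
\label{back}
\end{equation}
The real factor multiplying $v$ is at most $\min\{1,|v|^2\}\le|v|$, and differentiation gives $|\nabla F|\le3|v||\nabla v|$. Thus
\begin{equation}
|F|\le|v|^3,\qquad \|F\|_1+\|\nabla F\|_1\le C\cE .
\label{source}
\end{equation}
Duhamel's formula reads $v(0)-S(T_0)v(T_0)=iD(0,T_0)$, where $D(T,T')=\int_T^{T'}S(t)F(t)\,dt$. The bound $|K|=1/(4\pi t)$ alone makes this integral diverge logarithmically, which is the difficulty specific to two dimensions. We claim that in fact
\begin{equation}
\|D(T,T')\|_\infty\le C\cE\,T^{-1/10},\quad 1\le T\le T'\le T_0 .
\label{memory}
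\end{equation}

By summing a geometric series, it suffices to prove this for $T'\le2T$. By translation invariance, it suffices to bound the value at the origin, $\int_T^{T'}\!\int KF\,d\br\,dt$. We divide the crystal into thin tubes that point at the origin. Cutoffs in $\br/t$ and flux estimates are common in scattering theory~\cite{soffer,jia}, and testing against packets of width $\sqrt t$ goes back to Ifrim and Tataru~\cite{it}. The gain here comes from counting the tubes that ever carry appreciable power.

Put $N=T^{1/10}$, $\delta=T^{-1/2}=N^{-5}$ and $\bq=\br/t$. Fix a smooth $\chi\ge0$, supported in $[-1,1]^2$, whose integer translates sum to one. Fix also a smooth $0\le\tilde\chi\le1$, supported in $[-2,2]^2$ and equal to one on $[-1,1]^2$. For $j\in\mathbb Z^2$ define
\[
\chi_j=\chi(\bq/\delta-j),\qquad \tilde\chi_j=\tilde\chi(\bq/\delta-j),
\]
and $m_j(t)=\|\tilde\chi_jv(t)\|_2^2$. The supports overlap a bounded number of times, and the $\br$-gradients of the cutoffs are at most $C/(\delta T)\le C$. We call a tube \textit{oblique} if $\delta|j|>3N$. Any other tube is \textit{dim} if $m_j\le N^{-2}$ throughout $[T,T']$, and \textit{bright} otherwise.

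For the oblique tubes we use the oscillation of the kernel. The sum $\omega$ of their $\chi_j$ has bounded gradient and vanishes for $r<Nt$. We have $K=-2it\,r^{-2}\br\cdot\nabla K$, and $\br/r^2$ has zero divergence away from the origin. One integration by parts and Eq.~(\ref{source}) give
\[
\Big|\int K\omega F\,d\br\Big|\le\frac{\|\nabla(\omega F)\|_1}{2\pi tN}\le\frac{C\cE}{tN}.
\]
After integration in $t$, these tubes contribute at most $C\cE/N$.

In a dim tube the nonlinearity is weak. The Gagliardo--Nirenberg inequality $\|f\|_3^3\le C\|f\|_2^2\|\nabla f\|_2$ yields
\[
\int\chi_j|F|\,d\br\le\|\tilde\chi_jv\|_3^3\le\frac CN\|\tilde\chi_jv\|_{H^1}^2 .
\]
Since $\sum_j\|\tilde\chi_jv\|_{H^1}^2\le C\cE$ and $|K|=1/(4\pi t)$, the dim tubes also contribute at most $C\cE/N$.

The bright tubes are few, because power crosses them at a limited speed. On a tube that is not oblique, $|\bq|\le6N$ and therefore $|\partial_t\tilde\chi_j|\le CN/(\delta T)$. The continuity equation $\partial_t|v|^2=2\nabla\cdot\mathrm{Im}(\bar v\nabla v)$ gives
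\[
|m_j'|\le\frac{C}{\delta T}\int_{\mathrm{supp}\,\tilde\chi_j}\big(N|v|^2+|v||\nabla v|\big)\,d\br .
\]
We sum over the non-oblique tubes, integrate in $t$, and use $\sum_jm_j(T)\le C\cE$. This gives $\sum_j\sup_tm_j\le CN\cE/\delta$ for those tubes, so the number of bright ones is
\begin{equation}
n\le C\cE N^3/\delta .
\label{count}
\end{equation}
Let $b(\bq)$ be the sum of their $\chi_j$. As a function of $\bq$, it satisfies $\|b\|_2\le C\delta\sqrt n$ and $\|\Delta b\|_2\le C\sqrt n/\delta$. The function $\Phi=K\,b(\br/t)$ is almost a free wave. Indeed, $\nabla K=i\br K/2t$ makes the first derivatives of $b$ cancel, leaving
\[
(i\partial_t+\Delta)\Phi=t^{-2}K\,(\Delta b)(\br/t).
\]
Differentiating $\int\Phi v\,d\br$ with the help of Eq.~(\ref{back}), we find
\begin{multline*}
\int_T^{T'}\!\!\int\Phi F\,d\br\,dt=i\Big[\int\Phi v\,d\br\Big]_T^{T'}\\
-\int_T^{T'}\!\frac{dt}{t^2}\int K\,(\Delta b)(\br/t)\,v\,d\br .
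\end{multline*}
For any $f$, the $L^2$ norm of $Kf(\br/t)$ equals $\|f\|_2/4\pi$. By the Cauchy--Schwarz inequality and Eq.~(\ref{count}), the bright tubes contribute at most
\[
C\sqrt{\cE}\Big(\|b\|_2+\frac{\|\Delta b\|_2}{T}\Big)\le C\delta\sqrt{\cE n}\le C\cE\sqrt{N^3\delta}=\frac{C\cE}{N}.
\]
The three contributions together prove Eq.~(\ref{memory}).

We next treat the nearby part of the crystal by separating transverse scales. For $M=1,2,4,\dots$, let $\Pi_{\le M}$ be the Fourier multiplier $\varphi(k/M)$, where $0\le\varphi\le1$ is smooth, equals one for $|k|\le1$ and vanishes for $|k|\ge2$. Put $\Pi_1=\Pi_{\le1}$, $\Pi_M=\Pi_{\le M}-\Pi_{\le M/2}$ for $M\ge2$, and $\Pi_{>M}=1-\Pi_{\le M}$. These operators are uniformly bounded on $L^\infty$. Bernstein's inequalities and Eq.~(\ref{source}) give $\|\Pi_MF\|_1\le C\cE/M$ and
\[
\|S(t)\Pi_MF\|_\infty\le C\min\{M^2,t^{-1}\}\,\cE/M .
\]
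We integrate this for $t\le M^{10}$ and apply Eq.~(\ref{memory}) to any remaining interval. Independently of $T_0$, the function $f=v(0)-S(T_0)v(T_0)$ then satisfies
\begin{equation}
\|f\|_{H^1}^2\le4\cE,\qquad \|\Pi_Mf\|_\infty\le C\cE\,\frac{\ln 2M}{M}.
\label{scales}
\end{equation}
Summation over scales gives $\|\Pi_{>M}f\|_\infty\le C\cE M^{-1}\ln2M$. For the low frequencies we use the Brezis--Gallouet argument~\cite{bg}. For any $f\in H^1$ and $0<\kappa\le1$, the Cauchy--Schwarz inequality on $|k|\le\kappa$ and on $\kappa\le|k|\le2M$ yields
\begin{equation}
\|\Pi_{\le M}f\|_\infty\le C\kappa\|f\|_2+C\sqrt{\ln(2M/\kappa)}\,\|\nabla f\|_2 .
\label{log}
\end{equation}
With $\kappa=1$ and $2+\cE\le M<2(2+\cE)$, we conclude that Eq.~(\ref{scales}) implies
\begin{equation}
\|f\|_\infty^2\le C\cE\ln(2+\cE).
\label{sup}
\end{equation}

We now apply this in two ways. The first is $v(t)=u(z-t)$, with $\theta=1$ and $T_0=z$. By Eq.~(\ref{apriori}), $f=w(z)$ satisfies Eq.~(\ref{scales}) with
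\[
\cE_1=2P+\|\nabla\psi_0\|_2^2 .
\]
The second uses Talanov's lens transformation~\cite{talanov}, a classical tool for long-distance behavior~\cite{ty}. For $0<s\le z$, put $\theta=s/z$, $t=z^2/s-z$ and
\[
v(t,\br)=\theta\,e^{-i\theta r^2/4z}\,u(s,\theta\br).
\]
Substitution shows that $v$ solves Eq.~(\ref{back}) for all $t\ge0$, with $\|v\|_2^2=P$ and $\|\nabla v\|_2=\|J\psi(s)\|_2/2z$. By Eq.~(\ref{apriori}), its squared $H^1$ norm is at most
\[
\cE_2=2P+\|r\psi_0\|_2^2/4z^2 .
\]
The same substitution maps free beams to free beams, so
\[
v(0)-S(t)v(t)=e^{-ir^2/4z}\big[u(z)-S(z-s)u(s)\big].
\]
As $s\to0$, the right side tends in $L^2$ to $\tilde w=e^{-ir^2/4z}w(z)$. Both bounds in Eq.~(\ref{scales}) survive $L^2$ limits, and therefore $\tilde w$ satisfies them with $\cE_2$. Since $|\tilde w|=|w|$ and $E=\min\{\cE_1,\cE_2\}$, Eq.~(\ref{sup}) proves Eqs.~(\ref{ceiling}) and~(\ref{universal}).

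The same estimates prevent peaks from becoming arbitrarily narrow. For two points at distance $h\le1$, Bernstein's inequality and Eq.~(\ref{scales}) bound the difference of the values of $|w|$ by
\[
CE\sum_M\min\{h,M^{-1}\}\ln2M\le CEh\ln^2(2/h),
\]
uniformly in $z$. The method also covers the Kerr term $F=|v|^2v$. Sobolev's inequality then gives Eq.~(\ref{source}) with $\cE^{3/2}$ in place of $\cE$, and the choice $M\approx(2+\cE)^{3/2}$ leads again to Eq.~(\ref{sup}). Thus any Kerr beam with input in $X$ and bounded $H^1$ norm has bounded intensity.

The long-distance ceiling must grow with the power, as the classical Hamiltonian argument against spreading shows~\cite{zk}. Take a fixed nonzero smooth $f$, supported in the unit disk, with $|f|\le1$. For large $P$, let $\psi_0=\sqrt A\,f(\br/R)$, with $A=\sqrt{P\ln P}$ and $AR^2\|f\|_2^2=P$. Then $H\le A\|\nabla f\|_2^2+\pi R^2\ln(1+A)\le CA$. By concavity, $H\ge W\ge P\ln(1+\Imax)/\Imax$ at every $z$. Hence $\Imax/\ln(1+\Imax)\ge c\sqrt{P/\ln P}$, which forces $\ln(1+\Imax)\ge c\ln P$. Restoring $g$, these beams keep
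\begin{equation}
\Imax(z)\ge c\sqrt{gP\ln(gP)}\quad\text{for all }z .
\label{lower}
\end{equation}

We turn to the statistics. Let $\psi_0=\psi_b+\xi$, where $\psi_b\in X$ is a fixed beam and $\xi=\sum_l\gamma_le_l$ is the noise. The $\gamma_l$ are independent circular complex Gaussian variables of unit variance, and the modes satisfy $0<\nu^2=\sum_l\|e_l\|_X^2<\infty$. Under free diffraction the noise has mean intensity
\[
\sigma^2(z,\br)=\sum_l|S(z)e_l(\br)|^2 .
\]
For a nonempty set $Z\subset[0,\infty)$ of observation planes, let $\sigma_Z$ be the supremum of $\sigma$ over $z\in Z$ and $\br$. It is finite by Eq.~(\ref{free}), and positive because $S(z)$ is injective. Our second result is as follows. \textit{For every $g>0$, if $L(I)\to\infty$ and $L(I)=o(\sqrt I/\ln I)$, then}
\begin{equation}
\lim_{I\to\infty}\frac1I\ln\Pr\Big[\sup_{z\in Z,\,z\le L(I)}\Imax(z)>I\Big]=-\frac1{\sigma_Z^2}.
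\label{rate}
\end{equation}
\textit{Moreover, for all large $I$,}
\begin{equation}
\Pr\Big[\sup_{z\ge0}\Imax(z)>I\Big]\le e^{-cI/\ln I},
\label{alldist}
\end{equation}
\textit{where $c$ depends on $g$ and on the input ensemble.} Taking $Z$ to be a point or an interval, Eq.~(\ref{rate}) covers both the output facet and the whole volume of any finite crystal.

As in Ref.~\cite{ggks}, we compare with the linear flow outside a negligible set of inputs. There the comparison relies on a small nonlinear coefficient, whereas here it follows from saturation. The rescaling to $g=1$ only changes the $X$ norm into an equivalent one. For $\lambda\ge2$ and $\|\psi_0\|_X\le\lambda$, we claim that
\begin{equation}
\|\psi(z)-S(z)\psi_0\|_\infty^2\le C\big(\lambda^{12/7}+\lambda z\big)\ln\lambda .
\label{linear}
\end{equation}
The starting point is that $W$ grows only linearly with $\lambda$. For every $\alpha>0$ we have $\ln(1+\rho)\le\alpha\rho+\max\{0,-\ln\alpha\}$. Choosing $\alpha=r^2/R^2$ and integrating gives $W\le\|r\psi\|_2^2/R^2+\pi R^2$. We optimize $R$ and use $\|r\psi\|_2\le\|J\psi\|_2+2z\|\nabla\psi\|_2$ with Eq.~(\ref{apriori}), obtaining
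\begin{equation}
W(z)\le2\sqrt\pi\,\|r\psi\|_2\le C\lambda(1+z).
\label{area}
\end{equation}
Write $\phi=S(z)\psi_0$ and $d=\psi-\phi$, and fix a scale $M$ with $\lambda^2\le M<2\lambda^2$.

Suppose first that $z\le\lambda^{1/7}$. Since $\|\psi/(1+\rho)\|_2^2\le W$, Duhamel's formula for Eq.~(\ref{model}) gives $\|d\|_2\le C\lambda^{1/2}(1+z)^{3/2}\le C\lambda^{5/7}$. Conservation of $H$ and of $\|\nabla\phi\|_2$ gives
\[
\begin{split}
\|\nabla d\|_2^2&=\|\nabla\psi\|_2^2-\|\nabla\phi\|_2^2+2\,\mathrm{Re}\!\int\bar d\,\Delta\phi\,d\br\\
&\le W(0)+2\lambda\|d\|_2\le C\lambda^{12/7}.
\end{split}
\]
By Eq.~(\ref{log}), $\|\Pi_{\le M}d\|_\infty^2\le C\lambda^{12/7}\ln\lambda$. For the high frequencies we write $d=e^{-iz}w+(e^{-iz}-1)\phi$. Equation~(\ref{scales}), with $\cE_1\le C\lambda^2$, gives $\|\Pi_{>M}w\|_\infty\le C\ln\lambda$, while $\|\Pi_{>M}\phi\|_\infty\le C\|\Delta\phi\|_2/M\le C$. This proves Eq.~(\ref{linear}) in the first range.

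Suppose now that $z\ge\lambda^{1/7}$. Then $\|\phi\|_\infty\le C\lambda^{6/7}$ by Eq.~(\ref{free}), so it suffices to bound $\psi$ itself. Let $f=e^{-ir^2/4z}u(z)$. The bracket in Eq.~(\ref{pc}) is at most $2\ln(1+\rho)$, and Eq.~(\ref{area}) yields
\[
\|\nabla f\|_2^2=\frac{\|J\psi\|_2^2}{4z^2}\le C\Big(\frac{\lambda^2}{z^2}+\lambda z\Big)\le C\big(\lambda^{12/7}+\lambda z\big).
\]
Equation~(\ref{log}) with $\kappa=1/\lambda$ bounds $\|\Pi_{\le M}f\|_\infty^2$ by the right side of Eq.~(\ref{linear}). Finally, $f=\tilde w+e^{-ir^2/4z}\phi$ and $\cE_2\le C\lambda^2$, so $\|\Pi_{>M}f\|_\infty\le C\ln\lambda+C\lambda^{6/7}$. This completes the proof of Eq.~(\ref{linear}).

As a by-product, Eq.~(\ref{ceiling}) is optimal up to its logarithm. Indeed, for $\psi_0=\lambda f$ with $f$ fixed and $z=\pi$, we have $w=-2\phi-d$. Thus $\|w\|_\infty^2$ and $E$ are both of order $\lambda^2$ as $\lambda\to\infty$.

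To pass to probabilities we use the Borell--TIS inequality~\cite{adler}. It states that the supremum of a centered, almost surely bounded real Gaussian process, with variances at most $s^2$, exceeds its mean by $a$ with probability at most $e^{-a^2/2s^2}$. Let $p(f)=\sup_{z\in Z}\|S(z)f\|_\infty$. We apply the inequality to $\mathrm{Re}[e^{i\alpha}S(z)\xi(\br)]$, indexed by $\alpha$, $z\in Z$ and $\br$, for which $s^2=\sigma_Z^2/2$. We apply it also to the real parts of the unit linear functionals on $X$, for which $s^2\le\nu^2/2$. The means and the fixed beam only shift $a$ by constants. Therefore, as $a\to\infty$,
\begin{equation}
\begin{split}
\Pr[p(\psi_0)>a]&\le e^{-(1+o(1))a^2/\sigma_Z^2},\\
\Pr[\|\psi_0\|_X>a]&\le e^{-(1+o(1))a^2/\nu^2}.
\end{split}
\label{borell}
\end{equation}

Fix $0<\epsilon<1/4$ and take $\lambda=4\nu\sqrt I/\sigma_Z$. The exceptional event $\|\psi_0\|_X>\lambda$ has probability at most $e^{-(16+o(1))I/\sigma_Z^2}$. Outside it, Eq.~(\ref{linear}) gives $\|d(z)\|_\infty\le\epsilon\sqrt I$ for all $z\le L(I)$, once $I$ is large. The event in Eq.~(\ref{rate}) then requires $p(\psi_0)>(1-\epsilon)\sqrt I$, so its probability is at most $\exp[-((1-\epsilon)^2+o(1))I/\sigma_Z^2]$.

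For the opposite bound, choose $z_0\in Z$ and $\br_0$ with $\sigma_0=\sigma(z_0,\br_0)>(1-\epsilon)\sigma_Z$. The variable $S(z_0)\xi(\br_0)$ is a circular Gaussian, so its modulus exceeds $(1+2\epsilon)\sqrt I$ with probability $e^{-(1+2\epsilon)^2I/\sigma_0^2}$. This is much larger than the probability of the exceptional event. For large $I$ we also have $z_0\le L(I)$ and $|S(z_0)\psi_b(\br_0)|\le\epsilon\sqrt I$. Outside the exceptional event, such a fluctuation therefore produces $\Imax(z_0)>I$. Letting $\epsilon\to0$ in both bounds proves Eq.~(\ref{rate}).

To prove Eq.~(\ref{alldist}), note that Eqs.~(\ref{free}) and~(\ref{ceiling}) give $\sup_z\Imax\le C_1\lambda^2\ln\lambda$ whenever $\|\psi_0\|_X\le\lambda$ and $\lambda\ge2$. We choose $\lambda^2=I/(C_1\ln I)$, which makes this at most $I$ for large $I$, and apply the second line of Eq.~(\ref{borell}).

These results delimit the distributions reported in Ref.~\cite{sbn}. If the seed noise is bounded in $X$, the intensity distribution ends at a finite value that does not depend on the crystal length. If it is Gaussian, peaks of every height occur. In terms of the abnormality index $AI=I/I_s$, with any fixed significant intensity $I_s$, the probability of finding an index above $a$ at the output is $\exp[-(1+o(1))aI_s/\sigma_Z^2]$. The voltage can therefore affect the far tail only through a subexponential factor. The intensity distribution accumulated over the crystal cannot have a power-law tail either. The area on which $|\psi|^2>I$ is at most $P/I$, and it is zero outside the event in Eq.~(\ref{alldist}). By the Cauchy--Schwarz inequality, its mean decays faster than any power of $I$, uniformly in $z$. For these ensembles, a power law can thus hold only over an intermediate range of intensities. Our statements apply to the whole plane rather than to a periodic numerical window. We have not evaluated the constants, and the asymptotic laws do not predict the measured fraction of events at $AI=2$.

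In summary, we have proved that beams in the saturable photorefractive model have bounded intensity over an infinite propagation distance, with a long-distance ceiling set only by the product of nonlinearity and power. For large $gP$, the best such ceiling lies between constant multiples of $\sqrt{gP\ln(gP)}$ and $gP\ln(gP)$. With Gaussian seeding, the largest RWs in any finite crystal occur at the exponential rate of linear speckle, however strong the nonlinearity. The exact growth of the ceiling, and whether the logarithm in Eq.~(\ref{alldist}) is needed, remain open.

\end{document}
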